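\documentclass{siamart171218}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\fd}{\mathcal{D}^{\alpha}_t}
\newcommand{\dfd}{\mathcal{D}^{\alpha}_\tau}
\newcommand{\diff}{\triangledown_\tau}
\newcommand{\Ass}[1]{\textbf{\upshape A#1}}
\newcommand{\zd}{\,\mathrm{d}}

\title{A short proof of the discrete fractional Gr\"onwall inequality for
subdiffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the discrete fractional Gr\"onwall inequality of Liao,
McLean and Zhang for approximations of the Caputo derivative on nonuniform
meshes. The solution of an explicit fractional Euler scheme serves as a weight,
and the inequality follows by looking at the time level where a weighted maximum
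is attained. The argument proves more than the original statement: the step-ratio
assumption and the leading factor~$2$ disappear, and the step-size restriction
is relaxed to one that is sharp for the L1 formula.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
This paper revisits the main theorem of Liao, McLean and
Zhang~\cite{LiaoMcLeanZhang2019}, a standard tool in the analysis of
time-stepping schemes for the reaction-subdiffusion equation
\begin{equation}\label{eq: pde}
\fd u+\mathcal{L}u=f(x,t,u)\quad\text{for $x\in\Omega$ and $0<t\le T$.}
\end{equation}
Here $\mathcal{L}$ is an elliptic operator and $\fd$ is the Caputo derivative of
order~$\alpha\in(0,1)$. Since $\partial u/\partial t$ is usually singular
at~$t=0$, one wants to use nonuniform time steps~\cite{StynesEtAl2017}. The energy
method then produces an inequality with memory, and a discrete Gr\"onwall
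inequality turns it into a bound involving the Mittag--Leffler function
\[
E_\alpha(z):=\sum_{k=0}^\infty\frac{z^k}{\Gamma(1+k\alpha)}.
\]

Liao, Li and Zhang~\cite{LiaoLiZhang2018} obtained such a bound for the
nonuniform L1 formula, and \cite[Theorem~3.1]{LiaoMcLeanZhang2019} extended it
to a general class of kernels. The proof in~\cite{LiaoMcLeanZhang2019} first
estimates sums of complementary kernels against the Caputo derivatives of
concave functions. It then treats convex functions, which is where a bound on the
step ratios is needed, and applies the two estimates to the terms of the series
for~$E_\alpha$. An induction with a case distinction at each time level completes
the argument. Recent variants~\cite{JhaKaraaTomar2026,ZhangZhangFu2026} use the
same kind of induction.

A second approach is by comparison with a supersolution.
Kopteva~\cite{Kopteva2020}, and later Kelly and Kopteva~\cite{KellyKopteva2025},
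constructed barrier functions for the L1 operator with a growth term and
obtained pointwise error bounds with generic constants. The work closest to ours
is that of Feng, Li, Liu and Tang~\cite{FengLiLiuTang2024}, who already dispensed
with the step-ratio condition for the linear inequality
$\dfd v\le\lambda v+c$ with constant forcing. Their bound has the growth factor
$E_\alpha(C\lambda t_n^\alpha)$ for some constant~$C$, and rests on a comparison
principle proved with discrete resolvents and on an asymptotic analysis of the
continuous solution. Dissipative inequalities, which we do not consider, are
treated in~\cite{FengLiLiuTang2024,LiLiuZhang2026}.

The present proof never applies the discrete derivative, or the complementary
kernels, to the Mittag--Leffler function. In outline,
\begin{itemize}
\item[(i)] we use as a weight the explicit Euler approximation
to~$E_\alpha(\mu t^\alpha)$, whose natural extension to continuous time is concave on
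\emph{every} mesh interval, so that no convex case and no step ratio can arise;
\item[(ii)] we replace the induction and its cases by the evaluation of one
inequality at one time level;
\item[(iii)] we obtain the theorem of~\cite{LiaoMcLeanZhang2019} with fewer
hypotheses and smaller constants.
\end{itemize}
Several ingredients are borrowed. The complementary kernels come
from~\cite{LiaoLiZhang2018,LiaoMcLeanZhang2019}, and the use of Chebyshev's
inequality on each mesh interval from~\cite{LiaoMcLeanZhang2019}. Sums of shifted
functions appear as barriers in~\cite{Kopteva2020}. Mittag--Leffler bounds for
explicit product-rectangle recursions are classical; see Dixon and
McKee~\cite{DixonMcKee1986}. Weighted maximum norms go back to
Bielecki~\cite{Bielecki1956}. Our contribution is the observation that the
explicit Euler sequence is a supersolution of the \emph{implicit} problem on any
mesh that meets the step-size restriction, and the short proof to which this leads.

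\Cref{sec: derivative} states the assumptions and constructs the weight, in the
only lemma of the paper. \Cref{sec: gronwall} proves the Gr\"onwall inequality,
and \cref{sec: stability} gives a brief application. The proofs use no result
from the papers cited above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discrete fractional derivative}\label{sec: derivative}
For $\beta>0$, let $\omega_\beta(t):=t^{\beta-1}/\Gamma(\beta)$ if $t>0$, and
$\omega_\beta(t):=0$ if $t\le0$. The Caputo derivative is
$(\fd w)(t):=\int_0^t\omega_{1-\alpha}(t-s)w'(s)\zd s$. Euler's beta integral gives
\begin{equation}\label{eq: beta}
\int_r^t\omega_\beta(t-s)\,\omega_\gamma(s-r)\zd s=\omega_{\beta+\gamma}(t-r)
\quad\text{for $r<t$ and $\beta,\gamma>0$.}
\end{equation}

Take any mesh $0=t_0<t_1<\cdots<t_N=T$ and put $\tau_k:=t_k-t_{k-1}$. Fix
$\theta\in[0,1)$. For a sequence~$(w^k)$, write $\diff w^k:=w^k-w^{k-1}$ and
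$w^{k-\theta}:=\theta w^{k-1}+(1-\theta)w^k$, and define
\[
(\dfd w)^n:=\sum_{k=1}^nA^{(n)}_{n-k}\diff w^k\quad\text{for $1\le n\le N$.}
\]
(This sum is denoted by $(\dfd w)^{n-\theta}$ in~\cite{LiaoMcLeanZhang2019}.)
We keep the first two assumptions of that paper.
\begin{description}
\item[A1.] $A^{(n)}_0\ge A^{(n)}_1\ge\cdots\ge A^{(n)}_{n-1}>0$ for
$1\le n\le N$.
\item[A2.] For some constant $\pi_A>0$,
\[
A^{(n)}_{n-k}\ge\frac{1}{\pi_A\tau_k}\int_{t_{k-1}}^{t_k}
\omega_{1-\alpha}(t_n-s)\zd s\quad\text{for $1\le k\le n\le N$.}
\]
\end{description}
Its third assumption, \Ass{3}, is that $\tau_k/\tau_{k+1}\le\rho$ for
$1\le k\le N-1$. We will not need it.

\begin{example}[nonuniform L1 formula]\label{exam: L1}
The L1 kernels are defined by equality in~\Ass{2} with $\pi_A=1$. They
satisfy~\Ass{1} on every mesh because $\omega_{1-\alpha}$ decreases
on~$(0,\infty)$.
\end{example}

The complementary kernels~$P^{(n)}_{n-j}$ are the solution of the triangular system
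\begin{equation}\label{eq: P}
\sum_{j=k}^nP^{(n)}_{n-j}A^{(j)}_{j-k}=1\quad\text{for $1\le k\le n\le N$.}
\end{equation}
Thus $P^{(n)}_0=1/A^{(n)}_0$, and subtracting consecutive equations gives
\[
P^{(n)}_{n-k}A^{(k)}_0=\sum_{j=k+1}^nP^{(n)}_{n-j}
\bigl(A^{(j)}_{j-k-1}-A^{(j)}_{j-k}\bigr)\quad\text{for $1\le k<n$.}
\]
By~\Ass{1}, this recursion produces only non-negative numbers. Multiplying
\eqref{eq: P} by~$\diff w^k$ and summing over~$k$ shows that the complementary
kernels invert~$\dfd$. These are the two facts we need:
\begin{equation}\label{eq: inversion}
P^{(n)}_{n-j}\ge0\qquad\text{and}\qquad
\sum_{j=1}^nP^{(n)}_{n-j}(\dfd w)^j=w^n-w^0.
\end{equation}

We will also use Chebyshev's inequality: if $f$ is nondecreasing and $h$ is
nonincreasing on~$(a,b)$, and both are non-negative and integrable, then
\begin{equation}\label{eq: chebyshev}
\int_a^bf(s)h(s)\zd s\le\frac{1}{b-a}\int_a^bf(s)\zd s\int_a^bh(s)\zd s.
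\end{equation}
It follows by integrating $f(s)h(s)+f(t)h(t)\le f(s)h(t)+f(t)h(s)$
over~$(a,b)^2$.

\begin{lemma}\label{lem: weight}
Let \Ass{2} hold, let $\Lambda\ge0$ and $0\le q<1$, and suppose that
\begin{equation}\label{eq: step}
\pi_A\Gamma(2-\alpha)\Lambda\tau_n^\alpha\le q\quad\text{for $1\le n\le N$.}
\end{equation}
Put $\mu:=\pi_A\Lambda/(1-q)$. Then there are numbers
$1=F^0\le F^1\le\cdots\le F^N$ such that
\[
\Lambda F^n\le(\dfd F)^n\quad\text{and}\quad F^n\le E_\alpha(\mu t_n^\alpha)
\quad\text{for $1\le n\le N$.}
\]
\end{lemma}

\begin{proof}
Set $d_0:=1$ and, successively for $k=1,\dots,N$,
\[
\phi(s):=\mu\sum_{j=0}^{k-1}d_j\,\omega_\alpha(s-t_j)
\quad\text{for $t_{k-1}<s\le t_k$,}\qquad
d_k:=\int_{t_{k-1}}^{t_k}\phi(s)\zd s.
\]
Every $d_k$ is non-negative, so $\phi$ is non-negative and nonincreasing on each
mesh interval. Let $F^n:=d_0+\cdots+d_n$, so that $\diff F^k=d_k$.

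On $(0,t_n]$ we have $\phi(s)=\mu\sum_{j<n}d_j\,\omega_\alpha(s-t_j)$. Using
\eqref{eq: beta} with $\omega_1=1$, then \eqref{eq: chebyshev} on each mesh
interval, and then \Ass{2}, we get
\[
\mu F^{n-1}=\int_0^{t_n}\omega_{1-\alpha}(t_n-s)\phi(s)\zd s
\le\sum_{k=1}^n\frac{d_k}{\tau_k}\int_{t_{k-1}}^{t_k}\omega_{1-\alpha}(t_n-s)\zd s
\le\pi_A(\dfd F)^n.
\]
That is, $\Lambda F^{n-1}\le(1-q)(\dfd F)^n$. Next, the case $k=n$ of~\Ass{2} reads
$1\le\pi_A\Gamma(2-\alpha)\tau_n^\alpha A^{(n)}_0$, so \eqref{eq: step} gives
$\Lambda d_n\le qA^{(n)}_0d_n\le q(\dfd F)^n$. Adding these two inequalities
proves that $\Lambda F^n\le(\dfd F)^n$.

For the upper bound, we integrate~$\phi$ over~$(0,t_n)$, reflect each integral,
and collect the terms belonging to each mesh interval:
\begin{equation}\label{eq: euler}
F^n=1+\mu\sum_{j=0}^{n-1}d_j\int_{t_j}^{t_n}\omega_\alpha(t_n-s)\zd s
=1+\mu\sum_{k=1}^nF^{k-1}\int_{t_{k-1}}^{t_k}\omega_\alpha(t_n-s)\zd s.
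\end{equation}
The function $E(t):=E_\alpha(\mu t^\alpha)=1+\sum_{k\ge1}\mu^k\omega_{1+k\alpha}(t)$
is nondecreasing, and termwise integration using~\eqref{eq: beta} gives
\begin{equation}\label{eq: volterra}
E(t_n)=1+\mu\int_0^{t_n}\omega_\alpha(t_n-s)E(s)\zd s.
\end{equation}
Since $F^0=E(0)$, comparing \eqref{eq: euler} with~\eqref{eq: volterra} shows
inductively that $F^n\le E(t_n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discrete fractional Gr\"onwall inequality}\label{sec: gronwall}
We can now prove the main theorem.

\begin{theorem}\label{thm: gronwall}
Let \Ass{1} and \Ass{2} hold, and let $0\le\theta<1$. Let $(g^n)_{n=1}^N$,
$(\lambda_l)_{l=0}^{N-1}$ and $(v^k)_{k=0}^N$ be non-negative sequences, let
$\Lambda\ge\sum_{l=0}^{N-1}\lambda_l$, and suppose that the step sizes
satisfy~\eqref{eq: step} for some $q\in[0,1)$. If
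\begin{equation}\label{eq: hypothesis}
\sum_{k=1}^nA^{(n)}_{n-k}\diff(v^k)^2\le
\sum_{k=1}^n\lambda_{n-k}(v^{k-\theta})^2+v^{n-\theta}g^n
\quad\text{for $1\le n\le N$,}
\end{equation}
then
\begin{equation}\label{eq: conclusion}
v^n\le E_\alpha\Bigl(\frac{\pi_A\Lambda t_n^\alpha}{1-q}\Bigr)
\biggl(v^0+\max_{1\le k\le n}\sum_{j=1}^kP^{(k)}_{k-j}g^j\biggr)
\quad\text{for $1\le n\le N$.}
\end{equation}
\end{theorem}

\begin{proof}
Fix~$n$, denote the last factor in~\eqref{eq: conclusion} by~$G$, and take $F$
from \cref{lem: weight}. Put
\[
V:=\max_{0\le k\le n}v^k\qquad\text{and}\qquad
K:=\max_{0\le k\le n}\frac{(v^k)^2}{F^k},
\]
and choose $m\in\{0,\dots,n\}$ with $(v^m)^2=KF^m$. Since $F$ is nondecreasing,
$(v^{k-\theta})^2\le KF^j$ for $1\le k\le j\le n$. Hence, by
\eqref{eq: hypothesis} and \cref{lem: weight},
\[
\sum_{k=1}^jA^{(j)}_{j-k}\diff(v^k)^2\le K\Lambda F^j+Vg^j\le K(\dfd F)^j+Vg^j
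\quad\text{for $1\le j\le n$.}
\]
Multiply by~$P^{(m)}_{m-j}$ and sum over $1\le j\le m$ (an empty sum if $m=0$).
By~\eqref{eq: inversion},
\[
KF^m-(v^0)^2\le K(F^m-1)+V\sum_{j=1}^mP^{(m)}_{m-j}g^j.
\]
The terms $KF^m$ cancel and $(v^0)^2\le Vv^0$, so $K\le VG$. Therefore
$V^2\le KF^n\le VGF^n$, and $v^n\le V\le F^nG\le E_\alpha(\mu t_n^\alpha)G$.
\end{proof}

\begin{remark}[the original statement]\label{rem: original}
Theorem~3.1 of~\cite{LiaoMcLeanZhang2019} assumes in addition \Ass{3} and
$\max_n\tau_n\le(2\pi_A\Gamma(2-\alpha)\Lambda)^{-1/\alpha}$, and concludes that
\[
v^n\le2E_\alpha\bigl(2\max(1,\rho)\pi_A\Lambda t_n^\alpha\bigr)
\biggl(v^0+\max_{1\le k\le n}\sum_{j=1}^kP^{(k)}_{k-j}g^j\biggr).
\]
Its step restriction is~\eqref{eq: step} with $q=1/2$, for which the first factor
in~\eqref{eq: conclusion} is $E_\alpha(2\pi_A\Lambda t_n^\alpha)$. As $E_\alpha$
is increasing on~$[0,\infty)$, that theorem follows in full. For some schemes,
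such as Alikhanov's formula, a step-ratio bound may of course still be used to
verify \Ass{1} and~\Ass{2}.
\end{remark}

The linear form of the inequality, \cite[Theorem~3.2]{LiaoMcLeanZhang2019},
improves in the same way.

\begin{theorem}\label{thm: linear}
The conclusion of \cref{thm: gronwall} also holds if, in place
of~\eqref{eq: hypothesis},
\begin{equation}\label{eq: linear}
(\dfd v)^n\le\sum_{k=1}^n\lambda_{n-k}v^{k-\theta}+g^n
\quad\text{for $1\le n\le N$.}
\end{equation}
\end{theorem}

\begin{proof}
Now let $K:=\max_{0\le k\le n}v^k/F^k$, attained at $k=m$. Then
$(\dfd v)^j\le K(\dfd F)^j+g^j$ for $1\le j\le n$, and \eqref{eq: inversion} gives
$KF^m-v^0\le K(F^m-1)+\sum_{j=1}^mP^{(m)}_{m-j}g^j$. Thus $K\le G$ and
$v^n\le F^nG$.
\end{proof}

\begin{remark}[sharpness of the step restriction]\label{rem: sharp}
Take the L1 kernels of \cref{exam: L1} with $N=1$, $\theta=0$, $g^1=0$,
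$\lambda_0=\Lambda$ and $q=\Gamma(2-\alpha)\Lambda\tau_1^\alpha$. Then
\eqref{eq: hypothesis} reads $(1-q)(v^1)^2\le(v^0)^2$ and \eqref{eq: linear} reads
$(1-q)v^1\le v^0$. If $q\ge1$, neither inequality bounds~$v^1$, so the condition
$q<1$ cannot be relaxed. In particular, the bound with growth factor
$E_\alpha(\Lambda t_n^\alpha)$ that is stated in~\cite[Theorem~1]{YinMei2024}
without any step restriction cannot hold as written. For the L1 formula,
\cref{thm: linear} recovers that factor in the limit $\max_n\tau_n\to0$, since one
may then let $q\to0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability}\label{sec: stability}
To see the effect on a numerical scheme, we repeat the energy argument
of~\cite[section~4]{LiaoMcLeanZhang2019} in the case $\theta=0$. Consider
\eqref{eq: pde} with homogeneous Dirichlet conditions and $f=\kappa u+\psi(x,t)$,
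where $\kappa\ge0$. Suppose that the bilinear form~$\mathcal{B}$ of~$\mathcal{L}$
satisfies $\mathcal{B}(\chi,\chi)\ge0$ on a finite-dimensional space
$X_h\subset H^1_0(\Omega)$, and that $u^0_h,\dots,u^N_h\in X_h$ satisfy
\[
\bigl\langle(\dfd u_h)^n,\chi\bigr\rangle+\mathcal{B}(u^n_h,\chi)
=\kappa\langle u^n_h,\chi\rangle+\langle\psi(t_n),\chi\rangle
\quad\text{for $\chi\in X_h$ and $1\le n\le N$,}
\]
where $\langle\cdot,\cdot\rangle$ is the inner product of~$L_2(\Omega)$.

By~\Ass{1}, $(\dfd w)^n$ is a non-negative combination of the differences
$w^n-w^k$ with $0\le k<n$. Since $\|a\|^2-\|b\|^2\le2\langle a-b,a\rangle$, the
choice $\chi=2u^n_h$ gives
\[
\sum_{k=1}^nA^{(n)}_{n-k}\diff\|u^k_h\|^2
\le2\kappa\|u^n_h\|^2+2\|u^n_h\|\,\|\psi(t_n)\|.
\]
This is~\eqref{eq: hypothesis} with $v^k=\|u^k_h\|$, $g^n=2\|\psi(t_n)\|$,
$\lambda_0=\Lambda=2\kappa$ and $\lambda_l=0$ for $l\ge1$. If \Ass{2} also holds
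and $2\pi_A\Gamma(2-\alpha)\kappa\max_n\tau_n^\alpha\le q<1$, then
\cref{thm: gronwall} yields
\[
\|u^n_h\|\le E_\alpha\Bigl(\frac{2\pi_A\kappa t_n^\alpha}{1-q}\Bigr)
\biggl(\|u^0_h\|+2\max_{1\le k\le n}\sum_{j=1}^kP^{(k)}_{k-j}\|\psi(t_j)\|\biggr)
\quad\text{for $1\le n\le N$.}
\]
For the L1 formula, the growth factor is therefore unaffected by abrupt changes
of the step size.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Bielecki1956}
{\sc A.~Bielecki}, {\em Une remarque sur la m\'ethode de
Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles
ordinaires}, Bull. Acad. Polon. Sci. Cl. III, 4 (1956), pp.~261--264.

\bibitem{DixonMcKee1986}
{\sc J.~Dixon and S.~McKee}, {\em Weakly singular discrete Gronwall
inequalities}, Z. Angew. Math. Mech., 66 (1986), pp.~535--544.

\bibitem{FengLiLiuTang2024}
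{\sc Y.~Feng, L.~Li, J.-G. Liu, and T.~Tang}, {\em Some Gr\"onwall inequalities
for a class of discretizations of time fractional equations on nonuniform
meshes}, SIAM J. Numer. Anal., 62 (2024), pp.~2196--2221.

\bibitem{JhaKaraaTomar2026}
{\sc A.~Jha, S.~Karaa, and A.~Tomar}, {\em Non-uniform $\alpha$-robust Alikhanov
mixed FEM with optimal convergence for the time-fractional Allen--Cahn
equation}, arXiv:2603.11696, 2026.

\bibitem{KellyKopteva2025}
{\sc S.~Kelly and N.~Kopteva}, {\em Pointwise-in-time error bounds for semilinear
and quasilinear fractional subdiffusion equations on graded meshes},
arXiv:2506.12954, 2025.

\bibitem{Kopteva2020}
{\sc N.~Kopteva}, {\em Error analysis for time-fractional semilinear parabolic
equations using upper and lower solutions}, SIAM J. Numer. Anal., 58 (2020),
pp.~2212--2234.

\bibitem{LiLiuZhang2026}
{\sc L.~Li, Y.~Liu, and J.~Zhang}, {\em A discrete fractional Gr\"onwall
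inequality for dissipative systems via resolvent kernel estimate},
arXiv:2610.34827, 2026.

\bibitem{LiaoLiZhang2018}
{\sc H.-L. Liao, D.~Li, and J.~Zhang}, {\em Sharp error estimate of the
nonuniform L1 formula for linear reaction-subdiffusion equations}, SIAM J. Numer.
Anal., 56 (2018), pp.~1112--1133.

\bibitem{LiaoMcLeanZhang2019}
{\sc H.-L. Liao, W.~McLean, and J.~Zhang}, {\em A discrete Gr\"onwall inequality
with application to numerical schemes for subdiffusion problems},
arXiv:1803.09879, 2018; SIAM J. Numer. Anal., 57 (2019), pp.~218--237.

\bibitem{StynesEtAl2017}
{\sc M.~Stynes, E.~O'Riordan, and J.~L. Gracia}, {\em Error analysis of a finite
difference method on graded meshes for a time-fractional diffusion equation},
SIAM J. Numer. Anal., 55 (2017), pp.~1057--1079.

\bibitem{YinMei2024}
{\sc D.~Yin and L.~Mei}, {\em Asymptotically compatible fractional Gr\"onwall
inequality and its applications}, arXiv:2404.19170, 2024.

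\bibitem{ZhangZhangFu2026}
{\sc B.~Zhang, A.~Zhang, and H.~Fu}, {\em A variable time-step, second-order, and
MBP-preserving linear stabilized scheme for the time-fractional Allen--Cahn
equation}, arXiv:2606.12799, 2026.

\end{thebibliography}
\end{document}
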